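\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\zr}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{Nearly Optimal Explicit Noether Normalization\\ for Simultaneous Conjugation}
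\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes and Shpilka~\cite{FS13} gave an explicit Noether normalization for the invariants of $r$-tuples of $n\times n$ matrices under simultaneous conjugation, using quasipolynomially many homogeneous invariants in characteristic zero. Lu~\cite{Lu26} recently made the number polynomial; the best count we can extract from his construction is $O(rn^5\log n)$. In this work we determine the right number up to a logarithmic factor. We construct, in deterministic polynomial time and in every characteristic, $O(rn^3)$ homogeneous invariants over which the ring of invariants is integral.

We then show that little more can be saved. For $r\ge2$, any such set of homogeneous invariants of degree at most $\Delta$, explicit or not, has $\Omega(rn^3/\log\Delta)$ elements. In particular, every homogeneous system of parameters contains an invariant of degree $2^{\Omega(n)}$.

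Finally, we consider separating invariants. In every characteristic we construct $O(rn^4)$ of them, and we show that degree $O(n\log n)$ suffices for separation. In positive characteristic this improves the $O(n^2\log n)$ bound of Derksen and Makam~\cite{DM20}.
\end{abstract}

\section{Introduction}

The Noether Normalization Lemma says that a finitely generated algebra is integral over a subalgebra with few generators. Its standard proof picks those generators at random, and gives no efficient way to name a choice that works. Mulmuley~\cite{Mul17} treated this as a problem of derandomization, with the invariants of matrix tuples as a central case. Forbes and Shpilka~\cite{FS13} solved that case with quasipolynomially many generators, and progress on identity testing during 2026 has brought the number down to a polynomial~\cite{Lu26}.

This leaves the question of how small an explicit normalization can be. The ring has dimension about $rn^2$, so one might hope for about $rn^2$ generators. We show that, for homogeneous generators, the answer is instead $rn^3$, up to a logarithmic factor. We begin by saying what ``explicit'' means.

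\subsection{Explicit Polynomials}

An \emph{algebraic branching program} (ABP) is a directed acyclic graph with a source and a sink, whose edges carry affine forms. It computes the sum, over source--sink paths, of the product of the labels on the path. Such a graph can be made layered at polynomial cost, so this is the model of~\cite{FS13}.

\begin{definition}
A set of polynomials depending on $n$ and $r$ is \textbf{explicit} if a deterministic algorithm prints ABPs for all of its members in $\poly(n,r)$ bit operations. In characteristic zero the constants must be rational. In characteristic $p$, where $p$ is regarded as fixed, they lie in a finite field that the algorithm also prints.
\end{definition}

In particular, explicit polynomials have degree $\poly(n,r)$. None of our bounds on the \emph{number} of invariants depends on $p$.

\subsection{Normalizing and Separating Sets for Simultaneous Conjugation}

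Throughout, $\F$ is an algebraically closed field and $\vec M=(M_0,\ldots,M_{r-1})$ is a tuple of $n\times n$ matrices of distinct variables. We write $R=\F[\vec M]^{\GL_n(\F)}$ for the ring of polynomials unchanged when all the $M_i$ are conjugated by one invertible matrix.

\begin{definition}
A finite set $\cT\subseteq R$ is \textbf{normalizing} if $R$ is integral over the $\F$-algebra generated by $\cT$. It is \textbf{separating} if any two tuples distinguished by an element of $R$ are distinguished by an element of $\cT$.
\end{definition}

Call a tuple \emph{nilpotent} if every product of $n$ of its matrices is zero. These tuples form the null cone of the action, so Hilbert's criterion takes the following form. It holds in all characteristics.

\begin{theorem}[see \cite{DK,MFK}]\label{thm:hilbert}
For a finite set $\cT$ of homogeneous invariants of positive degree, the following are equivalent.
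\begin{enumerate}
\item $\cT$ is normalizing.
\item The ideal $\cT R$ contains all homogeneous invariants of sufficiently large degree.
\item Every common zero of $\cT$ is a nilpotent tuple.
\end{enumerate}
\end{theorem}

Thus a homogeneous separating set is normalizing, which is how normalization is obtained in~\cite{FS13}. A homogeneous normalizing set of size $\dim R$ is a \emph{homogeneous system of parameters}. For $r\ge2$ we have $\dim R=(r-1)n^2+1$. Systems of parameters have been written down for small $n$ (see~\cite{Lop07}). For general $n$, Mulmuley asked for explicit homogeneous invariants, while allowing polynomially many of them. This suggests two questions.

\begin{question}\label{q:norm}
How small can an explicit homogeneous normalizing set be? Can it be a system of parameters?
\end{question}

\begin{question}\label{q:sep}
Are there small explicit separating sets in every characteristic?
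\end{question}

\subsection{Earlier Results}

The main theorem of Forbes and Shpilka is the following, where explicitness is measured per invariant.

\begin{theorem}[\cite{FS13}]
In characteristic zero there is a separating, and hence normalizing, set of $\poly(n,r)^{O(\log n)}$ homogeneous invariants, each with an ABP constructible in $\poly(n,r)$ arithmetic operations.
\end{theorem}

Their proof packs the traces of all words into one branching program and applies a hitting set. Derksen and Makam~\cite{DM20} later decided orbit closure intersection in polynomial time in every characteristic, using an invariant that depends on the input. They also showed that invariants of degree at most $4n\log_2n+12n-4$ separate in characteristic zero, and obtained $n$ times this bound in positive characteristic.

In 2026, polynomial-size matrix hitting points for noncommutative formulas and ABPs were found by OpenAI~\cite{OAIa}, by Bhardwaj et al.~\cite{BLM26}, and by Lu~\cite{Lu26}. A construction for every positive characteristic, with larger exponents, is given in~\cite{OAIb}.

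Lu's paper is the closest to ours. He constructs a \emph{frame}: a fixed list of noncommutative polynomials whose values span the cyclic module generated by any vector under any tuple of $s\times s$ matrices. From it he derives polynomial-size separating and normalizing sets over $\mathbb{C}$. The frame has $O(r^2s^2)$ members, or $O(rs^2)$ in its rectangular variant. Since traces require $s=2n^2$, this yields $O(rn^4)$ inhomogeneous separating invariants. For normalization one must split these into homogeneous parts. Even keeping only parts of degree $O(n\log n)$, as we do in Section~\ref{sec:sep}, leaves $O(rn^5\log n)$ invariants.

\subsection{Our Results}

We prove three theorems.

\paragraph{Normalization with $O(rn^3)$ invariants:} Our main result saves a factor $n^2\log n$ over the count above, and has no restriction on the characteristic.

\begin{theorem}\label{thm:main}
In every characteristic there is an explicit normalizing set of at most $2(r+1)n^2(2n+1)$ homogeneous invariants, of degree $O(r^3n^7)$. In characteristic zero they have integer coefficients.
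\end{theorem}

The proof does not pass through separation. We choose $N\times N$ matrices $T_i$ such that $K=\sum_iA_i\otimes T_i$ is nilpotent only if $\vec A$ is. The characteristic polynomial of $K$ has $nN$ coefficients, which is far too many. However, our $T_i$ lie in a division algebra, which forces the number of nonzero eigenvalues of $K$ to be a multiple of $N$. So only $n$ coefficients need to be examined. The division algebra depends on two parameters. Because the $T_i$ come from a second-order difference equation with $O(r)$ poles, each coefficient has degree $O(n)$ in one parameter and $O(rn)$ in the other. Thus $N$ affects the degree of the invariants but not their number.

Divisibility of ranks over a division algebra was used for noncommutative rank by Ivanyos, Qiao and Subrahmanyam~\cite{IQS17}, and for hitting rational formulas in~\cite{OAIc}. We use the same algebra. The new step is to use it to discard most of a characteristic polynomial.

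\paragraph{A nearly matching lower bound:} The extra factor of $n$ over $\dim R$ is not an artifact of the construction.

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $n_0$ such that, for $r\ge2$, $n\ge n_0$ and any characteristic, every normalizing set $\cT$ of homogeneous invariants of positive degree satisfies
\[\sum_{F\in\cT}\log_2\deg F\ge c\,rn^3.\]
\end{theorem}

So degree at most $\Delta$ forces $|\cT|\ge c\,rn^3/\log_2\Delta$, and Theorem~\ref{thm:main} is optimal among homogeneous sets of polynomial degree up to a factor $O(\log(nr))$. A homogeneous system of parameters has at most $rn^2$ elements, so one of them has degree at least $2^{cn}$. Such a system is therefore never explicit. This answers Question~\ref{q:norm} up to the logarithmic factor, which we do not remove. The bound does not apply to inhomogeneous sets.

\paragraph{Separation in every characteristic:} The same difference equation answers Question~\ref{q:sep}.

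\begin{theorem}\label{thm:sep}
In every characteristic there are
\begin{enumerate}
\item an explicit separating set of at most $18(r+1)n^4$ invariants, and
\item an explicit separating set of $O(rn^5\log(2n))$ homogeneous invariants, each of degree at most $4n\log_2n+12n-4$.
\end{enumerate}
\end{theorem}

In characteristic zero these two counts only match what Lu's rectangular frame gives. What is new is that they hold in all characteristics, as does the characteristic-zero degree bound of~\cite{DM20}. Taking the union of the first set with that of Theorem~\ref{thm:main} gives both conclusions of~\cite{FS13} at once.

\begin{corollary}
In every characteristic there is an explicit set of $O(rn^4)$ invariants that is both separating and normalizing.
\end{corollary}

\subsection{Notation}

We write $\zr{r}=\{0,\ldots,r-1\}$ and $[r]=\{1,\ldots,r\}$. For a word $w=w_1\cdots w_\ell$ over $\zr r$ we put $|w|=\ell$ and $M_w=M_{w_1}\cdots M_{w_\ell}$, and likewise for any other $r$-tuple of matrices, operators or noncommuting variables. The empty word gives the identity. The coefficient of $z^j$ in $f$ is $[z^j]f$. The characteristic coefficients $c_d(Q)$ of a square matrix are defined by $\det(I+tQ)=\sum_dc_d(Q)t^d$.

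\subsection{Organization}

Section~\ref{sec:qdiff} sets up the difference equation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}.

\section{Properties of a $q$-Difference Equation}\label{sec:qdiff}

In this section we build a frame from a difference equation. The plan of the proof follows Lu~\cite{Lu26}: take the span of the iterates of one vector, and show that its primitive exterior vector has degree zero. Lu works with a derivation and a nilpotent residue. We use the shift $z\mapsto qz$, as in the folded Wronskians of Guruswami and Kopparty~\cite{GK16}, together with a transfer matrix of determinant one. This form works in every characteristic and allows $q$ to be a root of unity, which Section~\ref{sec:main} needs.

\begin{construction}\label{con:frame}
Let $r,s\ge1$, and put $m=4(r+1)s^2$ and $N_0(s)=16(r+1)^3s^3$. Let $q\in\F^\times$ have multiplicative order at least $N_0(s)$, possibly infinite. Put $\beta_j=q^{jm}$ for $j\in\zr{2r+2}$, and
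\[
P(z)=\prod_{j\in\zr{2r+2}}(1-\beta_jz),\qquad
\phi_i(z)=\frac{z}{(1-\beta_{2i}z)(1-\beta_{2i+1}z)}\quad(0\le i\le r).
\]
For an $r$-tuple $\vec C$ of square matrices, put $C(z)=\sum_{i\in\zr r}\phi_i(z)C_i$ and
\[
G_{\vec C}(z)=\begin{bmatrix}I&\phi_rI\\0&I\end{bmatrix}\begin{bmatrix}I&0\\C(z)&I\end{bmatrix}
=\begin{bmatrix}I+\phi_rC(z)&\phi_rI\\C(z)&I\end{bmatrix}.
\]
Let $\sigma$ be the map $h(z)\mapsto h(qz)$ on $\F[z]/(z^m)$. Then $\sigma-1$ is invertible on the multiples of $z$, and we define operators on $\F[z]/(z^m)$ by
\[\tau_i=(\sigma-1)^{-1}\,\phi_r\,\sigma\,(\sigma-1)^{-1}\,\phi_i\qquad(i\in\zr r),\]
where $\phi_i$ acts by multiplication. Finally, define polynomials $g_0,\ldots,g_{m-1}$ in noncommuting variables $x_0,\ldots,x_{r-1}$ by
\[\sum_w(\tau_w1)\,x_w=\sum_{j\in\zr m}g_j\,z^j.\]
\end{construction}

The sum over words is finite, since each $\tau_i$ raises the order of vanishing at $z=0$. The $\beta_j$ are distinct, so $1,\phi_0,\ldots,\phi_r$ are linearly independent over $\F$. Writing $G=G_{\vec C}$, the factorization shows that $PG$ and $PG^{-1}$ are polynomial matrices of degree at most $2r+2$. Also $G(0)=G(\infty)=I$.

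We first check that the $g_j$ give the Taylor coefficients of a solution.

\begin{lemma}\label{lem:solution}
In Construction~\ref{con:frame}, let $v$ be a constant column vector, and put $\xi_0=\sum_jg_j(\vec C)v\,z^j$ and $\xi_1=(\sigma-1)^{-1}(C(z)\xi_0)$. Then the column $\xi=(\xi_0,\xi_1)$ satisfies $\xi(0)=(v,0)$ and $\sigma\xi=G\xi$ modulo $z^m$.
\end{lemma}
\begin{proof}
Splitting off the first letter of each nonempty word gives
\[\xi_0=v+\sum_iC_i\,\tau_i\xi_0=v+(\sigma-1)^{-1}(\phi_r\,\sigma\xi_1).\]
Hence $\sigma\xi_0=\xi_0+\phi_r\,\sigma\xi_1$. By definition $\sigma\xi_1=C(z)\xi_0+\xi_1$. These are the two rows of the claim.
\end{proof}

For a row vector $a$ over $\F(z)$, define $\Phi(a)=a(qz)G(z)$. The next lemma says that a $\Phi$-stable subspace of small degree cannot vary with $z$.

\begin{lemma}\label{lem:rigid}
In Construction~\ref{con:frame}, let the $C_i$ have size at most $s$. Let $a_0,\ldots,a_{k-1}$ be polynomial row vectors, independent over $\F(z)$, whose $k\times k$ minors have degree less than $m$. If their span $W$ satisfies $\Phi(W)\subseteq W$, then $W$ has a basis of constant vectors.
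\end{lemma}
\begin{proof}
Divide $a_0\wedge\cdots\wedge a_{k-1}$ by the greatest common divisor of its coordinates. This gives a polynomial vector $\pi(z)$, of degree $\delta<m$, that vanishes at no point of $\F$. As $W$ is stable and $G$ is invertible, there is a nonzero $\rho\in\F(z)$ with
\[\pi(qz)\cdot{\textstyle\bigwedge^k}G(z)=\rho(z)\,\pi(z).\]

\step{Finite points} Away from the roots of $P$, the matrix $\bigwedge^kG$ is regular and invertible, so $\rho$ has no zero or pole there. At a root of $P$, both $\bigwedge^kG$ and its inverse have poles of order at most $k$, so the order of $\rho$ lies between $-k$ and $k$. Setting $z=0$ gives $\rho(0)=1$. Therefore
\[\rho=\prod_j(1-\beta_jz)^{n_j},\qquad |n_j|\le k\le2s.\]

\step{Infinity} Since $G(\infty)=I$, comparing leading coefficients gives $\rho(\infty)=q^\delta$. Thus $\sum_jn_j=0$ and $q^\delta=\prod_j\beta_j^{n_j}=q^{m\sum_jjn_j}$. Now
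\[\Bigl|\delta-m\sum_jjn_j\Bigr|<m\bigl(1+2s(2r+1)(r+1)\bigr)\le4s(r+1)^2m=N_0(s),\]
so the two exponents are equal. Hence $m$ divides $\delta$, and $\delta=0$.

\smallskip
It follows that $W=\{a:a\wedge\pi=0\}$ is cut out by constant equations.
\end{proof}

We can now show that the $g_j$ form a frame.

\begin{theorem}\label{thm:frame}
In Construction~\ref{con:frame}, let the $C_i$ have size at most $s$, let $u$ be a row vector and let $v$ be a column vector. If $uC_wv\ne0$ for some word $w$, then $u\,g_j(\vec C)\,v\ne0$ for some $j\in\zr m$.
\end{theorem}
\begin{proof}
Suppose that $u\ne0$ and $u\,g_j(\vec C)\,v=0$ for all $j$. Put $a_0=(u,0)$ and $a_{j+1}=P\,\Phi(a_j)$. Then $a_j$ is a polynomial vector of degree at most $(2r+2)j$. With $\xi$ as in Lemma~\ref{lem:solution}, we have $a_0\xi\equiv0$ and $a_{j+1}\xi\equiv P\,\sigma(a_j\xi)$ modulo $z^m$. So $a_j\xi\equiv0$ for all $j$.

\step{The span is constant} Let $k\le2s$ be maximal such that $a_0,\ldots,a_{k-1}$ are independent over $\F(z)$. Their span $W$ is $\Phi$-stable, and their $k\times k$ minors have degree at most $(2r+2)\binom{2s}{2}<m$. By Lemma~\ref{lem:rigid}, $W=\F(z)\otimes W_0$ for a space $W_0$ of constant vectors.

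\step{$W_0$ contains every $(uC_w,0)$} It contains $(u,0)$. If $(b,0)\in W_0$, then $W$ contains
\[\phi_r^{-1}\bigl(\Phi(b,0)-(b,0)\bigr)=(0,b)+\sum_{i\in\zr r}\phi_i\cdot(bC_i,0).\]
Since $1,\phi_0,\ldots,\phi_{r-1}$ are independent over $\F$, each $(bC_i,0)$ lies in $W_0$.

\step{$W_0$ annihilates $\xi(0)$} Let $\eta_0,\ldots,\eta_{k-1}$ be a basis of $W_0$, and write $a_j=\sum_lH_{j,l}\eta_l$. The entries of row $j$ of $H$ are polynomials of degree at most $(2r+2)j$. So $\det H$ is nonzero and has degree less than $m$. Multiplying the congruences $a_j\xi\equiv0$ by $\adj H$ gives $(\det H)\,\eta_l\xi\equiv0$ modulo $z^m$. Thus $\eta_l\xi$ is not a unit, that is, $\eta_l\xi(0)=0$.

\smallskip
As $\xi(0)=(v,0)$, we conclude that $uC_wv=0$ for every $w$.
\end{proof}

We end with the closure properties of ABPs that make our invariants explicit.

\begin{lemma}\label{lem:abp}
Suppose each entry of a square matrix $Q$ is given by a branching program whose labels are polynomials in $\lambda,z$, written densely, with coefficients affine in $\vec M$. Then an ABP for any $[\lambda^az^b]\,c_d(Q)$ can be constructed in polynomial time.
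\end{lemma}
\begin{proof}
Berkowitz's algorithm~\cite{Ber84} gives a division-free ABP of polynomial size for $c_d$. Substitute the programs for the entries of $Q$ into its edges. Then replace each vertex by copies that record the exponents of $\lambda$ and $z$ collected so far. These exponents are polynomially bounded. Use the copy of the source marked $(0,0)$ and the copy of the sink marked $(a,b)$.
\end{proof}

\section{Noether Normalization via a Division Algebra}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The invariants come from multiplying the transfer matrix along a full orbit of the shift. For $q$ a root of unity, this product is the $q$-analogue of the $p$-curvature of a connection (see~\cite{DV02}).

\begin{construction}\label{con:main}
Use Construction~\ref{con:frame} with $s=n(n+1)$, and let $N\ge N_0(s)$. Put $\widehat G(\lambda,z)=P(z)\,G_{\lambda\vec M}(z)$, a $2n\times2n$ polynomial matrix, and
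\[\Psi(\lambda,z)=\widehat G(\lambda,q^{N-1}z)\cdots\widehat G(\lambda,qz)\,\widehat G(\lambda,z).\]
Let $\cN$ consist of the polynomials
\[F_{d,k,e}=[\lambda^{kN}z^{eN}]\,c_d(\Psi),\qquad d\in[2n],\quad k\in[n],\quad e\in[(2r+2)d].\]
\end{construction}

There are $2(r+1)n^2(2n+1)$ index triples. Each $F_{d,k,e}$ is an integer polynomial in $q$ and the entries of $\vec M$.

\begin{lemma}\label{lem:inv}
In Construction~\ref{con:main}, each $F_{d,k,e}$ is an invariant, and is homogeneous of degree $kN$.
\end{lemma}
\begin{proof}
Conjugating $\vec M$ by $g$ conjugates $\Psi$ by $\diag(g,g)$, which preserves $c_d$. The variables $\lambda$ and $\vec M$ enter only through $\lambda\vec M$, which gives homogeneity.
\end{proof}

To analyze $\cN$ we take $q$ of order exactly $N$ and introduce the following matrices.

\begin{construction}\label{con:div}
In Construction~\ref{con:main}, suppose $q$ has order exactly $N$. Define $N\times N$ matrices $X,Y$ over $\F(y,z)$, acting on vectors indexed by $\mathbb{Z}/N$, by
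\[(X\zeta)_j=q^jz\,\zeta_j,\qquad (Y\zeta)_j=y\,\zeta_{j+1}.\]
Let $D$ be the algebra they generate over $\F(y^N,z^N)$. For $i\in\zr r$ and a tuple $\vec A$ of $n\times n$ matrices over $\F$, put
\[T_i=(Y-I)^{-1}\,\phi_r(X)\,Y\,(Y-I)^{-1}\,\phi_i(X),\qquad K=\sum_{i\in\zr r}A_i\otimes T_i.\]
\end{construction}

The first lemma locates the top coefficient of the characteristic polynomial. The division property of $D$ is classical, and we include its short proof.

\begin{lemma}\label{lem:degree}
In Construction~\ref{con:div}, if $K^n\ne0$ then $\det(I-\lambda K)$ has degree exactly $kN$ in $\lambda$, for some $k\in[n]$.
\end{lemma}
\begin{proof}
\step{$D$ is a division ring} We have $YX=qXY$, $X^N=z^NI$ and $Y^N=y^NI$. The monomials $X^aY^b$ are independent over $\F$, since $X^aY^b$ is $z^ay^b$ times an invertible constant matrix. A product of two monomials is a nonzero multiple of a monomial, so lexicographically leading terms multiply. Hence the $\F$-algebra generated by $X$ and $Y$ has no zero divisors. Each element of $D$ is an element of this algebra divided by a scalar, so $D$ has none either. As $D$ is finite-dimensional over $\F(y^N,z^N)$, it is a division ring. In particular $T_i\in D$.

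\step{Ranks are multiples of $N$} Gaussian elimination over $D$ reduces any matrix with blocks in $D$ to identity blocks and zero blocks. So its ordinary rank is a multiple of $N$.

\step{The degree} The ranks of $K^0,K^1,K^2,\ldots$ start at $nN$ and decrease strictly until they stabilize. All are multiples of $N$, so they have stabilized by $K^n$. The stable rank is the number of nonzero eigenvalues of $K$, counted with multiplicity, which is the degree of $\det(I-\lambda K)$.
\end{proof}

Next we use the frame to verify the hypothesis of this lemma.

\begin{lemma}\label{lem:nonnil}
In Construction~\ref{con:div}, if $\vec A$ is not nilpotent then $K^n\ne0$.
\end{lemma}
\begin{proof}
Choose $a,b$ such that $(A_w)_{a,b}\ne0$ for some word of length $n$. Let $E$ be the $(n+1)\times(n+1)$ matrix with ones on the superdiagonal, with rows and columns indexed from $0$. Put $C_i=A_i\otimes E$, $u=(e_a\otimes e_0)^{\mathsf T}$ and $v=e_b\otimes e_n$. Then $uC_wv$ equals $(A_w)_{a,b}$ if $|w|=n$, and zero otherwise. The $C_i$ have size $s$, so Theorem~\ref{thm:frame} gives
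\begin{equation}\label{eq:hit}
\sum_{|w|=n}(A_w)_{a,b}\,\tau_w1\ne0\quad\text{in }\F[z]/(z^m).
\end{equation}

For $h\in\F(y)[[z]]$, let $\iota(h)$ be the vector $(h(q^jz))_{j\in\mathbb{Z}/N}$. Then $X\iota(h)=\iota(zh)$ and $Y\iota(h)=\iota(y\sigma h)$. Hence $T_i\,\iota(h)=\iota(\widetilde\tau_ih)$, where
\[\widetilde\tau_i=(y\sigma-1)^{-1}\,\phi_r\,y\sigma\,(y\sigma-1)^{-1}\,\phi_i .\]
Here $(y\sigma-1)^{-1}$ is only ever applied to multiples of $z$. So, modulo $z^m$, the only denominators in $\widetilde\tau_w1$ are $yq^j-1$ with $0<j<m\le N$. These are nonzero at $y=1$, where $\widetilde\tau_w1$ specializes to $\tau_w1$. By~\eqref{eq:hit}, the series $\sum_{|w|=n}(A_w)_{a,b}\,\widetilde\tau_w1$ is nonzero.

The $(a,b)$ block of $K^n$ is $\sum_{|w|=n}(A_w)_{a,b}T_w$. It sends $\iota(1)$ to the image of this series under $\iota$, so it is nonzero.
\end{proof}

The third lemma expresses the characteristic polynomial of $K$ through the much smaller matrix $\Psi$.

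\begin{lemma}\label{lem:det}
In Construction~\ref{con:div}, with $\Psi$ evaluated at $\vec M=\vec A$,
\[(1-y^N)^{2n}\det(I-\lambda K)=\det\Bigl((1-z^N)^{-(2r+2)}\,\Psi(\lambda,z)-y^NI\Bigr).\]
\end{lemma}
\begin{proof}
Put $\widehat A=\sum_iA_i\otimes\phi_i(X)$, and abbreviate $I_n\otimes Y$ and $I_n\otimes\phi_r(X)$ to $Y$ and $\phi$. We compute in two ways the determinant of
\[B=\begin{bmatrix}Y-I&-\phi Y\\-\lambda\widehat A&Y-I\end{bmatrix}.\]

\step{The left side} The Schur complement of the lower right block is
\[(Y-I)-\lambda\phi Y(Y-I)^{-1}\widehat A=(Y-I)(I-\lambda K).\]
The $nN\times nN$ matrix $Y-I$ has determinant $\pm(1-y^N)^n$. So $\det B=(1-y^N)^{2n}\det(I-\lambda K)$.

\step{The right side} Adding $\phi$ times the second block row to the first turns $B$ into
\[\begin{bmatrix}Y&0\\0&Y\end{bmatrix}-\begin{bmatrix}I+\lambda\phi\widehat A&\phi\\\lambda\widehat A&I\end{bmatrix}.\]
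Negate this matrix, whose size is even, and group its coordinates by $j\in\mathbb{Z}/N$. It then has $G_j=G_{\lambda\vec A}(q^jz)$ in position $(j,j)$, the block $-yI$ in position $(j,j+1)$, and zeros elsewhere. Eliminating around the cycle gives
\[\det B=\Bigl(\prod_j\det G_j\Bigr)\det\bigl(I-y^NG_0^{-1}\cdots G_{N-1}^{-1}\bigr)=\det(G_{N-1}\cdots G_0-y^NI).\]
Finally, every $\beta_j$ is an $N$-th root of unity, so $\prod_{j\in\zr N}P(q^jz)=(1-z^N)^{2r+2}$.
\end{proof}

Together, the three lemmas show that $\cN$ cuts out the null cone.

\begin{theorem}\label{thm:null}
In Construction~\ref{con:main}, if $q$ has order exactly $N$ then $\cN$ is normalizing.
\end{theorem}
\begin{proof}
Let $\vec A$ be a tuple that is not nilpotent. By Lemmas~\ref{lem:nonnil} and~\ref{lem:degree}, $[\lambda^{kN}]\det(I-\lambda K)\ne0$ for some $k\in[n]$. By Lemma~\ref{lem:det}, this determinant is a linear combination of $c_0(\Psi),\ldots,c_{2n}(\Psi)$ whose coefficients do not involve $\lambda$. Hence $f(z)=[\lambda^{kN}]\,c_d(\Psi)$ is nonzero for some $d\in[2n]$.

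Replacing $z$ by $qz$ rotates the factors of $\Psi$ cyclically, which preserves its characteristic polynomial. So $f$ is a polynomial in $z^N$. Its degree in $z$ is at most $(2r+2)dN$, and $f(0)=0$ because $\Psi(\lambda,0)=I$. Therefore $F_{d,k,e}(\vec A)\ne0$ for some $e\in[(2r+2)d]$. Now apply Lemma~\ref{lem:inv} and Theorem~\ref{thm:hilbert}.
\end{proof}

In characteristic zero a root of unity is not an allowed constant. We avoid it, with no increase in the number of invariants, by lifting from a finite field. For this we need generators of $R$.

\begin{theorem}[Donkin~\cite{Don92}]\label{thm:donkin}
In every characteristic, $R$ is generated by the polynomials $c_d(M_w)$.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $\F$ have characteristic zero, and let $\cT\subseteq R$ be a finite set of homogeneous integer polynomials of positive degree. If the reduction of $\cT$ modulo a prime $p$ is a normalizing set over $\overline{\F}_p$, then $\cT$ is normalizing over $\F$.
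\end{lemma}
\begin{proof}
Let $h_0(\delta)$ and $h_p(\delta)$ be the dimensions of the spaces of degree-$\delta$ invariants over $\F$ and $\overline{\F}_p$. A form $f$ of degree $\delta$ is invariant exactly when $f(g\vec M\adj g)=\det(g)^\delta f(\vec M)$ for a matrix $g$ of variables. This is a linear system with integer coefficients in the coefficients of $f$. Its rank can only drop modulo $p$, so $h_0(\delta)\le h_p(\delta)$.

Consider the integer polynomials $Fb$ of degree $\delta$, where $F\in\cT$ and $b$ is a product of polynomials $c_d(M_w)$. By Theorems~\ref{thm:hilbert} and~\ref{thm:donkin}, for large $\delta$ their reductions span a space of dimension $h_p(\delta)$. Over $\F$ they therefore span a space of dimension at least $h_p(\delta)\ge h_0(\delta)$. This space consists of invariants, so it contains all invariants of degree $\delta$. Theorem~\ref{thm:hilbert} finishes the proof.
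\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N_0=N_0(n(n+1))=O(r^3n^6)$.

\step{Characteristic $p$} Let $p^a$ be the least power of $p$ exceeding $N_0$. Construct $\F_{p^a}$ and a generator $q$ of its multiplicative group by exhaustive search, and put $N=p^a-1$. Then $\cN$ is normalizing by Theorem~\ref{thm:null}.

\step{Characteristic zero} Find a prime $p$ with $N_0<p\le2N_0$, and a primitive root $q\in[p-1]$ modulo $p$. Put $N=p-1$, and form $\cN$ with the integer $q$. It consists of integer invariants. Its reduction modulo $p$ is normalizing by Theorem~\ref{thm:null}, so $\cN$ is normalizing by Lemma~\ref{lem:lift}.

\step{Explicitness} In both cases $N=O(N_0)$, so the degrees are at most $nN=O(r^3n^7)$. The matrix $\Psi$ is a product of $N$ matrices of size $2n$. Their entries have degree at most $2r+2$ in $z$ and are affine in $\lambda\vec M$. The constants in these entries have $\poly(n,r)$ bits and are computable in polynomial time. Lemma~\ref{lem:abp} supplies the ABPs.
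\end{proof}

\section{A Lower Bound for Homogeneous Normalizing Sets}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. If all invariants of degree prime to $\ell$ vanish on a large family of tuples, then many members of a normalizing set must have degree divisible by $\ell$. This principle is familiar from the study of binary forms (see~\cite{BDP15}). We show that for matrix tuples there are many primes $\ell$ whose family has dimension $\Omega(rn^2)$.

We describe a tuple $\vec A$ by a directed graph on $n$ vertices. An edge from $u$ to $v$ with letter $i$ and weight $\alpha$ means that $(A_i)_{u,v}=\alpha$, and all other entries are zero.

\begin{construction}\label{con:cycle}
Let $r\ge2$, let $n$ be sufficiently large, and let $\ell$ be a prime with $n/4<\ell\le n/2$. Choose $h$ with $n/16<2^h\le n/8$, and put $t=\ell-2h-3$, so that $t>2h+1$. The graph has four parts.
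\begin{itemize}
\item An out-tree, whose vertices are the binary words of length at most $h$. It has an edge from $a$ to $ac$ with letter $c$, for $c\in\{0,1\}$.
\item An in-tree on a second copy of these words, with an edge from $cb$ to $b$ with letter $c$.
\item For $a,b\in\{0,1\}^h$ and $i\in\zr r$, an edge with letter $i$ from leaf $a$ of the out-tree to leaf $b$ of the in-tree. Its weight is a new variable $Z_{a,i,b}$.
\item A path from the root of the in-tree to the root of the out-tree, spelling $1\,0^t\,1$.
\end{itemize}
All other weights are $1$. This uses fewer than $4\cdot2^h+\ell\le n$ vertices, and the rest are left isolated. Let $\vec A(Z)$ be the resulting tuple.
\end{construction}

Every closed walk in this graph has length divisible by $\ell$. The next lemma records the two properties that we need.

\begin{lemma}\label{lem:cycle}
In Construction~\ref{con:cycle}, the homomorphism $R\to\F[Z]$ given by $F\mapsto F(\vec A(Z))$ is surjective. It kills every homogeneous invariant whose degree is not divisible by $\ell$.
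\end{lemma}
\begin{proof}
\step{Vanishing} An invariant is fixed by conjugation with diagonal matrices, and hence so is each of its monomials. View a monomial as a multiset of edges. It then has equal in-degree and out-degree at every vertex, so it is a union of closed walks. If it is nonzero at $\vec A(Z)$, these walks lie in our graph, and its degree is divisible by $\ell$.

\step{Surjectivity} Fix $a,i,b$, and let $w=a\,i\,b\,1\,0^t\,1$, a word of length $\ell$. The trace of $\vec A(Z)_w$ is the total weight of the closed walks spelling $w$. Each such walk visits the root of the out-tree once, and read from there it spells a word $a'\,i'\,b'\,1\,0^t\,1$. Since $t>2h+1$, the cyclic word $w$ has only one run of $t$ zeros. So the walk starts at that root, and is then determined by $w$. Hence $\tr(\vec A(Z)_w)=Z_{a,i,b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a prime $\ell$ with $n/4<\ell\le n/2$. Integrality passes to homomorphic images. So, by Lemma~\ref{lem:cycle}, $\F[Z]$ is integral over the algebra generated by the images of those $F\in\cT$ with $\ell\mid\deg F$. Comparing transcendence degrees, there are at least $r\,4^h>rn^2/256$ such $F$. Summing over the primes,
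\[\sum_{F\in\cT}\ln\deg F\ \ge\sum_{n/4<\ell\le n/2}\#\{F\in\cT:\ell\mid\deg F\}\cdot\ln\ell\ \ge\ \frac{rn^2}{256}\sum_{n/4<\ell\le n/2}\ln\ell .\]
By the prime number theorem, the last sum is $(1/4+o(1))n$.
\end{proof}

\section{Separating Invariants in Every Characteristic}\label{sec:sep}

In this section we prove Theorem~\ref{thm:sep}. In characteristic $p$, traces cannot see a composition factor whose multiplicity is divisible by $p$, so other characteristic coefficients are needed, as in~\cite{Don92,DM20}. Our saving comes from a simple observation: when $c_k$ is needed, the composition factors involved have total dimension at most $2n/k$.

\begin{construction}\label{con:sep}
In characteristic zero let $q=2$ and $k=1$. In characteristic $p$, let $q$ generate the multiplicative group of the smallest field $\F_{p^a}$ with $p^a>N_0(2n^2)$, and let $k$ range over the powers $1,p,p^2,\ldots$ that are at most $n$. Put
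\[n_k=\lfloor n/k\rfloor,\qquad L_k=4n_k\log_2n_k+12n_k-4.\]
Let $g^{(k)}_j$, for $j\in\zr{16(r+1)n_k^4}$, be the polynomials of Construction~\ref{con:frame} with $s=2n_k^2$. Let $g^{(k)}_{j,\ell}$ be the homogeneous part of $g^{(k)}_j$ of degree $\ell$. Define
\[\cS=\bigl\{c_k\bigl(g^{(k)}_j(\vec M)\bigr)\bigr\}_{k,j},\qquad
\cS'=\bigl\{c_k\bigl(g^{(k)}_{j,\ell}(\vec M)\bigr)\bigr\}_{k,\,j,\,1\le\ell\le L_k}.\]
\end{construction}

We view a tuple as a module over the free algebra $\F\langle\vec x\rangle$. The following lemma reduces separation to the nonvanishing of one linear functional.

\begin{lemma}\label{lem:char}
Suppose some invariant distinguishes $\vec A$ from $\vec B$. Then there are a value $k$ from Construction~\ref{con:sep}, a quotient $\cA$ of $\F\langle\vec x\rangle$, and a nonzero linear functional $\chi$ on $\cA$, with the following properties.
\begin{enumerate}
\item $\dim\cA\le2n_k^2$, and $\cA$ is an algebra of matrices of size at most $2n_k$.
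\item $\chi(1)=0$.
\item $c_k(g(\vec A))-c_k(g(\vec B))=\chi(g)^k$ for all $g\in\F\langle\vec x\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
The direct sum of the composition factors of a tuple lies in its orbit closure. So $\vec A$ and $\vec B$ do not have the same composition factors. Let $E_1,E_2,\ldots$ be the distinct simple modules whose multiplicities differ, and let $\mu_a\ne0$ be the multiplicity of $E_a$ in $\vec A$ minus that in $\vec B$. In characteristic $p$, let $k$ be the largest power of $p$ dividing every $\mu_a$. In characteristic zero let $k=1$. Write $\mu_a=k\nu_a$. Then some $\nu_a$ is nonzero in $\F$.

The $E_a$ with $\mu_a>0$ occur at least $k$ times in $\vec A$, so their dimensions sum to at most $n_k$. The same holds for those with $\mu_a<0$, using $\vec B$. Hence $\cA=\prod_a\End(E_a)$ satisfies (1). It is a quotient of $\F\langle\vec x\rangle$ by the density theorem. Put $\chi(g)=\sum_a\nu_a\tr(g|_{E_a})$. This functional is nonzero, and (2) holds because $\sum_a\nu_a\dim E_a=0$.

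For (3), since $k$ is $1$ or a power of the characteristic,
\[\frac{\det(I+t\,g(\vec A))}{\det(I+t\,g(\vec B))}=\Bigl(\prod_a\det(I+t\,g|_{E_a})^{\nu_a}\Bigr)^k=1+\chi(g)^kt^k+O(t^{k+1}).\]
Multiply by the denominator and compare coefficients of $t^k$.
\end{proof}

For the degree bound we use, as did Derksen and Makam, a theorem of Shitov.

\begin{theorem}[Shitov~\cite{Shi19}]\label{thm:shitov}
Over any field, the algebra generated by a set of $d\times d$ matrices is spanned by the words in them of length at most $2d\log_2d+4d-4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The members of $\cS$ and $\cS'$ are invariants, being characteristic coefficients of noncommutative polynomials in $\vec M$. Suppose some invariant distinguishes $\vec A$ from $\vec B$, and take $k$, $\cA$ and $\chi$ from Lemma~\ref{lem:char}.

\step{$\cS$ separates} Apply Theorem~\ref{thm:frame} to the space $\cA$, with $C_i$ the left multiplication by $x_i$, $v=1$ and $u=\chi$. It gives $j$ with $\chi(g^{(k)}_j)\ne0$. Now use part (3) of Lemma~\ref{lem:char}.

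\step{$\cS'$ separates} Let $\cA_t\subseteq\cA$ be the span of the words of length at most $t$, with $\cA_{-1}=0$. Let $\ell$ be least with $\chi(\cA_\ell)\ne0$. Then $\ell\ge1$ by part (2), and $\ell\le L_k$ by Theorem~\ref{thm:shitov} with $d\le2n_k$. The space $\bigoplus_t\cA_t/\cA_{t-1}$ has dimension $\dim\cA$. Let $C_i$ act on it by left multiplication by $x_i$, raising $t$ by one. Let $v$ be the class of $1$, and let $u$ be the functional induced by $\chi$ on $\cA_\ell/\cA_{\ell-1}$ and zero on the other summands. Then $uC_wv$ equals $\chi(x_w)$ if $|w|=\ell$, and zero otherwise. Theorem~\ref{thm:frame} gives $j$ with $\chi(g^{(k)}_{j,\ell})\ne0$, and part (3) applies again.

\step{Sizes and degrees} We have $|\cS|\le16(r+1)n^4\sum_{k\ge1}k^{-4}\le18(r+1)n^4$, and $|\cS'|\le L_1|\cS|$. A member of $\cS'$ is homogeneous of degree $k\ell\le kL_k\le4n\log_2n+12n-4$.

\step{Explicitness} Fix $k$, and write each $\tau_i$ as an $m\times m$ matrix in the monomial basis. Its entries have $\poly(n,r)$ bits and are computable in polynomial time. Put $\Theta=\sum_i\tau_i\otimes M_i$. Then $g^{(k)}_{j,\ell}(\vec M)$ is the $(j,0)$ block of $\Theta^\ell$, and $g^{(k)}_j(\vec M)$ is the $(j,0)$ block of $\sum_{\ell<m}\Theta^\ell$. Lemma~\ref{lem:abp} supplies the ABPs.
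\end{proof}

\end{document}
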